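\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newcommand\AND{\quad\text{and}\quad}
\newcommand\ep{\varepsilon}
\newcommand\Ex{\mathsf{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\FF{\mathcal F}
\newcommand\uno{\mathbf{1}}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\Var{\operatorname{\sf Var}}
\newcommand\heading[1]{\bigskip\goodbreak\textbf{#1}\par\nopagebreak\smallskip}

\numberwithin{equation}{section}
\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
\theoremstyle{mydef}
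\newtheorem{ass}[equation]{Basic Assumption.}
\newtheorem{dfn}[equation]{Definition.}
\newtheorem{exa}[equation]{Example.}

\begin{document}
\title[Queueing processes and exit times from the orthant]
{A recurrence criterion for multidimensional queueing processes, and
random walk exit times from the orthant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X(n)$ be i.i.d.\ copies of a random vector $X$ in $\R^d$, and let
$W(n)=\max\{0,W(n-1)-X(n)\}$ be the associated Lindley process. For centered $X$
with finite, non-degenerate covariance, we give a necessary and sufficient
condition for recurrence, in every dimension and with no further hypothesis.
It is an integral test built from truncated covariance matrices. In the plane it
shows that the process can be transient when the coordinates are uncorrelated.
We also treat additional coordinates with positive drift. If one coordinate
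oscillates and the others have positive drift, recurrence follows from a mixed
moment condition whose exponent is optimal. The proofs rest on estimates for the
exit time of the random walk from the orthant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider $d$ queues, each with its own server, whose arrival and service times may
depend on each other. The vector of waiting times is the \emph{Lindley process}
$W(n)=W^x(n)$ in $\R_+^d$, given by
$$
W(0)=x \AND W(n)=\max\{0,\,W(n-1)-X(n)\},
$$
where the $X(n)$ are i.i.d.\ copies of $X=(X_1,\dots,X_d)$. Maxima $\vee$, minima
$\wedge$ and inequalities between vectors are understood coordinate-wise. We write
$|\cdot|$ for the maximum norm, $\uno=(1,\dots,1)$, and $S(n)=X(1)+\dots+X(n)$.
The case $d=1$ goes back to {\sc Lindley}~\cite{Li}; see
{\sc Feller}~\cite[VI.9]{Fe}. Recurrence in higher dimension was studied by
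{\sc Cygan and Kloas}~\cite{CK}, by {\sc Peign\'e and Woess}~\cite{PW}, and on the
lattice by {\sc da Costa, Menshikov and Wade}~\cite{CMW}.

The process is \emph{transient} if $|W^x(n)|\to\infty$ almost surely for every $x$.
It is \emph{recurrent} if there is a non-empty closed set which, for every $x$, is
almost surely the set of accumulation points of $W^x(n)$. It is \emph{null
recurrent} if in addition $\Prob[W^x(n)\in B]\to0$ for every bounded set $B$.

One coordinate with negative drift forces transience, and positive drift in all
coordinates gives positive recurrence. In the plane, the main theorem of \cite{PW}
deals with the two remaining cases, assuming $\Prob[X>0]>0$. If $X$ is centered with
correlation coefficient $\rho$ and has a moment of order
$\max\{2+\delta,\pi/\arccos(-\rho)\}$, the process is null recurrent for $\rho\ge0$
and transient for $\rho<0$. If $\Ex(X_1)=0<\Ex(X_2)$, it is null recurrent, given
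moments of order $2+\delta$ for $X$ and $3+\delta$ for $X_2^-$. Later work on exit
times lowers these requirements. By {\sc Denisov and Wachtel}~\cite{DW2}, the
condition $\Ex(|X|^2\log^+|X|)<\infty$ is enough in the centered case with
$\rho\ge0$. By {\sc Nguyen and Wachtel}~\cite{NW}, second moments of both
coordinates are enough in the mixed case.

One might expect that the sign of $\rho$ decides whenever the variance is finite.
We show that this is false, and we find the criterion that replaces it.

\begin{ass}\label{ass:basic}
No non-trivial linear combination of $X_1,\dots,X_d$ vanishes almost surely.
\end{ass}

For a centered vector $\xi$ with positive definite covariance matrix $\Sigma$, put
$$
\Sigma(s)=\Ex\bigl(\xi\xi^t\,;\,|\xi|\le s\vee s_0\bigr),\qquad s\ge1,
$$
where $s_0\ge 1$ is any fixed number for which $\Sigma(1)$ is positive definite.
When $d=2$ and $\xi=X$, let
$\rho(s)=\Sigma_{12}(s)/\sqrt{\Sigma_{11}(s)\Sigma_{22}(s)}$, and define
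$$
\Lambda(r)=\exp\int_1^r\frac{\pi}{\arccos(-\rho(s))}\,\frac{ds}{s}
\AND
\Psi(r)=\Lambda(r)\int_r^\infty\frac{s\,ds}{\Lambda(s)}\,.
$$

\begin{thm}\label{thm:plane}
Let $d=2$.
\\[4pt]
\emph{(a)} Suppose that $\Ex(X)=0$ and $\Ex(|X|^2)<\infty$. Then $W(n)$ is null
recurrent if $\rho>0$ and transient if $\rho<0$. If $\rho=0$, it is transient when
\begin{equation}\label{eq:test}
\Psi(1)<\infty\AND
\Ex\Bigl(\frac{X_1\wedge X_2}{X_1\vee X_2}\,\Psi(|X|)\,;\,X\ge\uno\Bigr)<\infty\,,
\end{equation}
and null recurrent otherwise.
\\[4pt]
\emph{(b)} There is a centered $X$ with $\rho=0$ and
$\Ex\bigl(|X|^2(\log^+|X|)^\beta\bigr)<\infty$ for all $0<\beta<1$, such that $W(n)$
is transient.
\\[4pt]
\emph{(c)} If $S_1(n)$ oscillates, $\Ex(X_2^-)<\Ex(X_2^+)\le\infty$ and
$\Ex\bigl(X_1^+(X_2^-)^{1/2}\bigr)<\infty$, then $W(n)$ is null recurrent.
\\[4pt]
\emph{(d)} There is an integrable $X$ with $\Ex(X_1)=0<\Ex(X_2)$, with
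$\Ex(|X_1|^{4\beta})<\infty$ and $\Ex\bigl(X_1^+(X_2^-)^\beta\bigr)<\infty$ for all
$0<\beta<1/2$, such that $W(n)$ is transient.
\end{thm}

By the Cauchy--Schwarz inequality, (c) applies when $\Ex(X_1)=0<\Ex(X_2)$ and
$\Ex((X_1^+)^2)<\infty$. Thus $X_1^-$ and $X_2$ need only a first moment.

In general dimension we consider
\begin{equation}\label{eq:setting}
\begin{gathered}
X=(\xi,\zeta),\qquad \xi=(X_1,\dots,X_k),\quad 1\le k\le d,\\
\Ex(\xi)=0,\qquad \Ex(|\xi|^2)<\infty,\qquad
\Ex(X_i^-)<\Ex(X_i^+)\le\infty\quad\text{for }i>k,
\end{gathered}
\end{equation}
and we split points in the same way, $x=(y,z)$.

For a positive definite $m\times m$ matrix $A$, let $u_A$ be the positive,
homogeneous solution of $\sum A_{ij}\partial_i\partial_ju=0$ in $(0,\infty)^m$ which
vanishes on the boundary. It is unique up to a factor. Let $p(A)$ be its degree.
Thus $p(A)=1$ for $m=1$, and $p(A)=\pi/\arccos(-\rho)$ for $m=2$, where $\rho$ is the
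correlation of $A$. (This is the exponent $p$ of \cite{DW1}, not that of \cite{PW}.)
We put $p=p(\Sigma)$. For $I\subset\{1,\dots,k\}$, let $\Sigma_I(s)$ be the
$I\times I$ submatrix of $\Sigma(s)$, and put $p_I(s)=p(\Sigma_I(s))$ and
$p_\emptyset(s)=0$.

\begin{dfn}\label{def:U}
For $y\in\R^k$ and $r,s\ge1$, let $I(y,s)=\{i:y_i\le s\}$,
$$
Q_y(r)=\exp\Bigl(-\int_1^r p_{I(y,s)}(s)\,\frac{ds}{s}\Bigr)
\AND U(y)=\int_1^\infty r\,Q_y(r)\,dr\;\in(0,\infty].
$$
\end{dfn}

At scale $s$, the walk started at $y$ can only feel the faces indexed by $I(y,s)$,
and its effective covariance is $\Sigma(s)$. This is the meaning of the integrand.

\begin{thm}\label{thm:main}
Assume \eqref{eq:setting} in \emph{(a)--(c)}.
\\[4pt]
\emph{(a)} If $k=d$, then $W(n)$ is transient when $\Ex\bigl(U(X)\bigr)<\infty$, and
null recurrent otherwise.
\\[4pt]
\emph{(b)} For every $k\le d$, the process is null recurrent if $p<2$ and transient
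if $p>2$. If $p=2$ and $\Ex(|\xi|^2\log^+|\xi|)<\infty$, it is null recurrent.
\\[4pt]
\emph{(c)} For every $k\le d$, it is transient if $\Ex\bigl(U(\xi)\bigr)<\infty$, and
null recurrent if $\Ex\bigl(U(\xi)\,;\,\zeta\ge-L\uno\bigr)=\infty$ for some $L>0$.
\\[4pt]
\emph{(d)} Suppose that $S_1(n)$ oscillates and that for all $i\ge2$,
$$
\Ex(X_i^-)<\Ex(X_i^+)\le\infty\AND\Ex\bigl(X_1^+(X_i^-)^{1/2}\bigr)<\infty .
$$
Then $W(n)$ is null recurrent.
\end{thm}

Part (b) includes the case of two centered coordinates and further ones with
positive drift, which was left open in \cite{PW}. Part (c) is an exact criterion
when $\zeta$ is bounded below or independent of $\xi$. In general it leaves a gap,
which is described in \S\ref{sec:Lindley}.

As in \cite{PW}, we pass to the \emph{exit time}
$$
\tau_x=\inf\{n\ge1:x+S(n)\notin(0,\infty)^d\},\qquad x>0.
$$
The identity in the next lemma is the one used there. The dichotomy is what allows
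us to drop the hypothesis $\Prob[X>0]>0$.

\begin{lem}\label{lem:relation}
We have $\Prob[W^0(n)<x]=\Prob[\tau_x>n]$. If $\Ex(\tau_x)<\infty$ for all $x>0$,
then $W(n)$ is transient. Otherwise it is recurrent.
\end{lem}

For lattice walks with restricted steps, the link between $\Ex(\tau_x)$ and the sign
of $\rho$ is due to {\sc Klein Haneveld and Pittenger}~\cite{KP}; see also
{\sc Cohen}~\cite{Co}. {\sc McConnell}~\cite{Mc} proved finiteness of moments of exit
times from cones below the critical exponent, and we claim no novelty for transience
when $p>2$. {\sc Denisov and Wachtel} \cite{DW1}, \cite{DW2} obtained the asymptotics
$\Prob[\tau_x>n]\sim v(x)\,n^{-p/2}$ for centered walks. They show in \cite{DW2} that
it can fail without the logarithmic moment. The following estimates do not need
that moment.

\begin{thm}\label{thm:exit}
Under \eqref{eq:setting} there are $R,c,C>0$ such that for all $x=(y,z)\ge R\uno$
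and $n\ge1$ the following holds.
\\[4pt]
\emph{(a)} $\Prob[\tau_x>n]\ge c\,Q_y(\sqrt n)$.
\\[4pt]
\emph{(b)} If $p<2$, then $\Prob[\tau_x>n]\le C\,Q_y(\sqrt n)$.
\\[4pt]
\emph{(c)} If $p=2$ and $\Ex\bigl(U(\xi)\bigr)<\infty$, then
$\Ex(\tau_x)\le C\,U(y)$. If $p>2$, then $\Ex(\tau_x)\le C|y|^2$.
\end{thm}

The use of $u_A$ as an approximately harmonic function for the walk, with a Taylor
estimate of the error, is taken from \cite{DW1}, \cite{DW2}. The main change is that we
truncate the steps at a level which grows with time, and adjust $A$ accordingly. The
errors then become summable under a second moment. The discarded large steps produce
the expectation $\Ex(U(\xi))$.

In \S\ref{sec:dim1} we prepare some one-dimensional facts. Exit times from the
orthant are estimated in \S\ref{sec:orthant}. In \S\ref{sec:Lindley} we return to the
queueing process and give the examples. The Appendix contains the required
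properties of $u_A$. Constants $c,C>0$ may change from line to line and depend only
on the law of $X$. We write $\FF_n$ for the $\sigma$-algebra generated by
$X(1),\dots,X(n)$.

\section{Dimension one: the walk on the half-line}\label{sec:dim1}

Here $d=1$ and $S(n)$ oscillates. Let $0=H_0<H_1<\cdots$ be the absolute values of the
strict descending ladder heights, and put $h(x)=\sum_{l\ge0}\Prob[H_l<x]$.

\begin{lem}\label{lem:renewal}
The function $h$ is increasing and subadditive on $\R$, vanishes on $(-\infty,0]$, is
at least $1$ on $(0,\infty)$, and tends to $\infty$. For $x>0$ and $s\ge1$, we have
$\Ex\bigl(h(x+X)\bigr)=h(x)$ and
$$
\sum_{n\ge0}\Ex\bigl(h(x+S(n))\,;\,x+S(n)\le s,\ \tau_x>n\bigr)\le C\,s^2\,h(x).
$$
\end{lem}

\begin{proof}
The first sentence lists standard properties of renewal functions. The
right-continuous version of $h$ is harmonic for the walk killed in $(-\infty,0)$; see
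{\sc Bertoin and Doney}~\cite{BD}. Taking left limits gives $\Ex(h(x+X))=h(x)$.

Let $\hat h(s)$ be the expected number of weak ascending ladder heights in $[0,s]$,
including the initial one. Split a path at the first time when it attains its minimum,
and apply the duality lemma \cite[XII.2]{Fe} to the second piece. This gives
$$
\sum_{n\ge0}\Prob[x+S(n)\le s,\ \tau_x>n]\le h(x)\,\hat h(s).
$$
Finally, $h(s)\le Cs$ and $\hat h(s)\le Cs$ for $s\ge 1$ by subadditivity.
\end{proof}

\begin{lem}\label{lem:occupation}
Suppose that $\Ex(X)=0$ and $\Ex(X^2)<\infty$.
\\[4pt]
\emph{(a)} For $x>0$ and integers $l\ge0$, the number $O(l)$ of times
$0\le n<\tau_x$ with $x+S(n)\le2^l$ satisfies $\Ex(O(l)^2)^{1/2}\le C\,4^l$.
\\[4pt]
\emph{(b)} $\lim_{\ep\to0}\limsup_{j\to\infty}\Prob[\tau_{\ep2^j}>4^j]=0$.
\end{lem}

\begin{proof}
By the central limit theorem, there is $K\in\N$ such that
$\Prob[S(K4^l)\le-2^l]\ge c$ for all $l$. After any visit to $(0,2^l]$, the walk
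therefore exits within $K4^l$ steps with probability at least $c$. Hence
$\Prob[O(l)>mK4^l]\le(1-c)^m$, which gives (a). Part (b) follows from Donsker's theorem.
\end{proof}

\section{Higher dimension: exit times from the orthant}\label{sec:orthant}

\heading{One oscillating coordinate}

We condition the first coordinate to stay positive. This change of measure is also
used in \cite{NW}, under second moments.

\begin{pro}\label{pro:mixed}
Under the assumptions of Theorem \ref{thm:main}\emph{(d)}, there is $x>0$ with
$\Ex(\tau_x)=\infty$.
\end{pro}

\begin{proof}
Fix $x_1>0$ and put $Y(n)=x_1+S_1(n)$. Let $h$ be the function of Lemma
\ref{lem:renewal} for $X_1$. Define a probability measure by
$$
\wh\Prob[D]=\Ex\bigl(h(Y(n))\,;\,D,\ Y(1),\dots,Y(n)>0\bigr)/h(x_1),\qquad D\in\FF_n .
$$
Given $\FF_{n-1}$, the law of $X(n)$ under $\wh\Prob$ has density $g(Y(n-1),X_1)$ with
respect to the law of $X$, where $g(y,t)=h(y+t)/h(y)$. Subadditivity gives
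$h(1+y)\le Ch(y)$ and $|h(y+t)-h(y)|\le h(|t|)$. It follows that
\begin{equation}\label{eq:g}
g(y,t)\le C\max\Bigl\{1,\frac{t}{1+y}\Bigr\}\AND \lim_{y\to\infty}g(y,t)=1 .
\end{equation}
By Lemma \ref{lem:renewal}, the $\wh\Prob$-expected time which $Y$ spends in $(0,s]$ is
at most $Cs^2$. Hence $Y(n)\to\infty$ almost surely under $\wh\Prob$. Splitting the values
of $Y(n)$ dyadically up to $\sqrt N$, we also get
\begin{equation}\label{eq:sqrt}
\sum_{n<N}\wh\Ex\Bigl(\frac1{1+Y(n)}\Bigr)\le C\sqrt N .
\end{equation}

Fix $i\ge2$ and let $Z=X_i\wedge L$, with $L>0$ so large that $\Ex(Z)>0$. Write
$Z(n)=Z'(n)+Z''(n)$, where $Z'(n)=Z(n)$ if $X_1(n)\le1+Y(n-1)$, and $Z'(n)=0$ otherwise.
By \eqref{eq:g} and the integrability of $Z$,
$$
\sum_n\wh\Prob[|Z'(n)|>n]<\infty\AND
\sum_nn^{-2}\,\wh\Ex\bigl(Z'(n)^2\,;\,|Z'(n)|\le n\bigr)<\infty .
$$
By \eqref{eq:g} and dominated convergence,
$\wh\Ex\bigl(Z'(n)\,;\,|Z'(n)|\le n\mid\FF_{n-1}\bigr)\to\Ex(Z)$ almost surely.
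The Borel--Cantelli lemma, martingale convergence and Kronecker's lemma now give
$n^{-1}\sum_{m\le n}Z'(m)\to\Ex(Z)$ almost surely under $\wh\Prob$.

For $Z''$, we group the times $n\in[2^l,2^{l+1})$ and use \eqref{eq:g} and \eqref{eq:sqrt}:
$$
\sum_n\wh\Ex\Bigl(\frac{Z''(n)^-}{n}\wedge1\Bigr)
\le C\sum_{l\ge0}2^{l/2}\,\Ex\Bigl(X_1^+\Bigl(\frac{Z^-}{2^l}\wedge1\Bigr)\Bigr)
\le C\,\Ex\bigl(X_1^+(Z^-)^{1/2}\bigr)<\infty .
$$
So $\sum_nZ''(n)^-/n$ converges, and $n^{-1}\sum_{m\le n}Z''(m)^-\to0$ almost surely.

We conclude that $S_i(n)\to\infty$ almost surely under $\wh\Prob$ for every $i\ge2$.
If $x_2,\dots,x_d$ are large, then $\wh\Prob[\tau_x=\infty]\ge1/2$, and thus
$$
\Ex\bigl(h(Y(n))\,;\,\tau_x>n\bigr)\ge h(x_1)/2\quad\text{for all }n.
$$
Suppose that $\Ex(\tau_x)<\infty$. On $[\tau_x>n]$ we have
$h(Y(n))\le h(x_1)+\sum_{m\le\tau_x}h(X_1(m))$. This bound is integrable by Wald's
identity, because $\Ex(h(X_1))\le h(x_1)$. By dominated convergence
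$\Ex(h(Y(n));\tau_x>n)\to0$, a contradiction.
\end{proof}

\heading{The functions $u_A$ and $Q_y$}

For the rest of this section we assume \eqref{eq:setting}. We extend $u_A$ by zero
outside the open orthant and write $\delta(y)=\min_iy_i$. The next proposition is proved
in the Appendix.

\begin{pro}\label{pro:u}
Let $\mathcal M$ be a compact convex set of positive definite $m\times m$ matrices. The
functions $u_A$ can be normalized so that the following holds for $A,B\in\mathcal M$, with
$C$ depending only on $\mathcal M$.
\\[4pt]
\emph{(a)} $|\partial^\alpha u_A(y)|\le C|y|^{p(A)-1}\delta(y)^{1-|\alpha|}$ for $y>0$ and
multi-indices of order $0\le|\alpha|\le3$.
\\[4pt]
\emph{(b)} $|p(A)-p(B)|\le C\|A-B\|$ and $|u_A(y)-u_B(y)|\le C\|A-B\|\,e^{|y|}$.
\\[4pt]
\emph{(c)} $\inf_{A\in\mathcal M}u_A$ is bounded away from $0$ on compact subsets of
$(0,\infty)^m$.
\\[4pt]
\emph{(d)} If $A'$ is a proper principal submatrix of $A$, then $1\le p(A')<p(A)$.
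\end{pro}

We apply it, for each non-empty $I$, to the matrices between $\Sigma_I(1)$ and $\Sigma_I$
in the order of quadratic forms. In particular $\bar p=\sup_{I,s}p_I(s)$ is finite, and
$p_I(s)\to p(\Sigma_I)$ as $s\to\infty$.

\begin{lem}\label{lem:Q}
\emph{(a)} $Q_y(r)$ is increasing in $y$ and decreasing in $r$. For $\lambda,s\ge1$ and
$y\ge\uno$,
$$
Q_y(\lambda r)\ge\lambda^{-\bar p}Q_y(r),\qquad Q_{\lambda y}\le\lambda^{k\bar p}Q_y,
\qquad Q_y(s)\,Q_{y\vee s\uno}\le Q_y .
$$
\emph{(b)} Let $p\le2$. There are $q\in(1,2)$ and $s_1\ge1$ such that for $s\ge s_1$,
$y\ge s\uno$ and $|v|\ge s$,
$$
Q_{y\vee v}\le(|v|/s)^q\,Q_y\,,\qquad\text{unless }p=2\text{ and }v>y .
$$
\emph{(c)} $U$ is finite everywhere or nowhere. If $p>2$, then $U(y)\le C(1\vee|y|)^2$.
If $p<2$, or if $p=2$ and $\Ex(|\xi|^2\log^+|\xi|)<\infty$, then $U\equiv\infty$.
\end{lem}

\begin{proof}
(a) Monotonicity in $y$ follows from Proposition \ref{pro:u}(d), and the first inequality
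is clear. The sets $I(\lambda y,t)$ and $I(y,t)$ differ only for
$t\in\bigcup_i[y_i,\lambda y_i)$, which gives the second. The third holds because
$Q_y(s)\,Q_{y\vee s\uno}(r)=Q_y(r\vee s)$.

(b) By Proposition \ref{pro:u}(d), we can choose $q$ and $s_1$ such that for $t\ge s_1$ we
have $p_I(t)\le q$ for all $I$, with one exception: if $p=2$ and $I$ is the full set, we
only ask for $p_I(t)\le q+1$. Now
$$
\log\frac{Q_{y\vee v}(r)}{Q_y(r)}
=\int_1^r\bigl(p_{I(y,t)}(t)-p_{I(y,t)\cap I(v,t)}(t)\bigr)\frac{dt}t .
$$
The integrand vanishes for $t<s$ and for $t\ge|v|$. In between it is at most $q$, unless
$p=2$, $I(y,t)$ is full and $I(v,t)$ is empty. In that case $y\le t\uno<v$.

(c) For $s\ge|y|$ the set $I(y,s)$ is full, and the corresponding exponent tends to $p$.
This gives all statements but the last. For that one, Proposition \ref{pro:u}(b) bounds the
distance of the exponent from $2$ by $C\,\Ex(|\xi|^2;|\xi|>s)$. This is integrable with
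respect to $ds/s$, so $Q_y(r)\ge c\,r^{-2}$.
\end{proof}

\heading{One block of steps}

The upper bounds in Theorem \ref{thm:exit} need only be proved for $k=d$, since deleting
coordinates increases the exit time. For the lower bound we may truncate the coordinates of
$\zeta$ from above and rescale them. So we assume that $\zeta$ is integrable and
$\Ex(X_i)\ge3$ for $i>k$. Let $\Xi(n)=\xi(1)+\dots+\xi(n)$, and put
$$
\eta_j=2^{-j/2}+4^j\,\Ex\Bigl(\Bigl(\frac{|\xi|}{2^j}\Bigr)^{5/2}\wedge\frac{|\xi|}{2^j}\Bigr)
+4^j\sum_{i>k}\Ex\Bigl(\frac{X_i^2}{16^j}\wedge1\Bigr).
$$
Summing geometric series, we find
$\sum_j\eta_j\le C\bigl(1+\Ex(|\xi|^2)+\Ex(|\zeta|)\bigr)<\infty$.

Below, $j\ge j_0$, where $j_0$ is a large constant with $2^{j_0}\ge s_0$. It will be
increased finitely many times. For $r=2^j$ and $r\le s\le2r$, the definition of $\eta_j$ gives
\begin{equation}\label{eq:eta}
\begin{gathered}
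\Prob[|\xi|>r]\le\eta_j/r^{2},\qquad\Ex(|\xi|\,;|\xi|>r)\le\eta_j/r,\\
\Ex(|\xi|^{5/2};|\xi|\le r)\le\eta_j\,r^{1/2},\qquad\|\Sigma(s)-\Sigma(r)\|\le C\eta_j .
\end{gathered}
\end{equation}
Given $I$, we abbreviate $u_j=u_{\Sigma_I(2^j)}$ and $p_j=p_I(2^j)$. For $I=\emptyset$ we put
$u_j=1$, and conditions on the coordinates in $I$ are void. Consider the events
$$
\begin{aligned}
G_j&=[\,|\xi(n)|\le2^j\text{ for all }n\le4^j\,],\\
F_j&=[\,S_i(n)<2n-4^{j-1}\text{ for some }n\le4^j\text{ and }i>k\,].
\end{aligned}
$$
Let $\hat\xi=\xi$ if $|\xi|\le2^j$ and $\hat\xi=0$ otherwise. Put
$M_j=2^{-j}\max_{n\le4^j}|\hat\xi(1)+\dots+\hat\xi(n)|$.

\begin{lem}\label{lem:block}
\emph{(a)} $\Ex(e^{2M_j})\le C$.
\\[4pt]
\emph{(b)} $\Ex\bigl(\exp(2^{-j}|\Xi(4^j)|)\,;\,G_j\cap F_j\bigr)\le C\eta_j$.
\\[4pt]
\emph{(c)} Let $y\in(0,\infty)^I$, and let $D$ be the event that $2^jy+\Xi_I(n)>0$ for all
$n\le4^j$. Then
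$$
\Bigl|\Ex\Bigl(u_j\bigl(y+2^{-j}\Xi_I(4^j)\bigr)\,;\,D\cap G_j\setminus F_j\Bigr)-u_j(y)\Bigr|
\le C\eta_j\,e^{|y|}.
$$
\end{lem}

\begin{proof}
Write $r=2^j$ and $N=4^j$.

(a) Since $|\Ex(\hat\xi)|\le C/r$, we have $\Ex(\exp(\theta\hat\xi_i/r))\le1+C/N$ for
$|\theta|\le2$. Apply Doob's $L^2$ inequality to the submartingales
$\exp\bigl(\pm r^{-1}\sum_{m\le n}(\hat\xi_i(m)-\Ex(\hat\xi_i))\bigr)$, and note that
$N|\Ex(\hat\xi)|\le Cr$.

(b) It suffices to bound $\Ex(\exp(\pm\Xi_l(N)/r)\,;G_j\cap F_j)$ for each sign and each
$l\le k$. This equals $\phi^N\,\wt\Prob[F_j]$, where
$\phi=\Ex(e^{\pm\xi_l/r};|\xi|\le r)\le1+C/N$, and under $\wt\Prob$ the steps are i.i.d.\ with
density $\phi^{-1}e^{\pm\xi_l/r}1_{[|\xi|\le r]}$. These densities are uniformly bounded and
tend to $1$ pointwise as $j\to\infty$. Hence $\wt\Ex(X_i\,;|X_i|\le N)\ge2$ for $i>k$ and
$j\ge j_0$. Truncate $X_i$ at $N$ and use Kolmogorov's inequality:
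$$
\wt\Prob[F_j]\le C\sum_{i>k}\Bigl(N\,\Prob[|X_i|>N]+N^{-1}\,\Ex(X_i^2\,;|X_i|\le N)\Bigr)
\le C\eta_j .
$$

(c) Since $u_j(v)\le Ce^{|v|}$, part (b) allows us to ignore $F_j$. For $I=\emptyset$ the
claim then follows from \eqref{eq:eta}. Otherwise write $u=u_j$, and for $v>0$ put
$$
\Delta(v)=\Ex\bigl(u(v+\xi_I)\,;|\xi|\le r\bigr)-u(v).
$$
We claim that
\begin{equation}\label{eq:Delta}
|\Delta(v)|\le C\eta_j\,(r+|v|)^{p_j}\,r^{-1/2}\,\bigl(1\vee(\delta(v)\wedge r)\bigr)^{-3/2}.
\end{equation}
By Proposition \ref{pro:u}(a), $|u(v+t)-u(v)|\le C(r+|v|)^{p_j-1}|t|$ for $|t|\le r$. Together
with \eqref{eq:eta} and $\eta_j\ge r^{-1/2}$, this proves \eqref{eq:Delta} when $\delta(v)<1$.

Let $\delta=\delta(v)\ge1$, and let $\mathcal R(t)$ be the difference between $u(v+t)$ and its
Taylor polynomial of degree two at $v$. For $|t|\le\delta/2$ we use the bound on the third
derivatives. For $|t|>\delta/2$ we estimate each term separately. For all $|t|\le r$ this gives
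$$
|\mathcal R(t)|\le C(r+|v|)^{p_j-1}\min\bigl\{|t|^3\delta^{-2},\,|t|^2\delta^{-1}\bigr\}
\le C(r+|v|)^{p_j-1}\,|t|^{5/2}\,\delta^{-3/2}.
$$
The quadratic Taylor term has expectation zero on $[|\xi|\le r]$, because $u$ is harmonic for the
truncated matrix $\Sigma_I(r)$. As $\xi$ is centered,
$$
\Delta(v)=\Ex\bigl(\mathcal R(\xi_I)\,;|\xi|\le r\bigr)
-\nabla u(v)\cdot\Ex(\xi_I\,;|\xi|>r)-u(v)\,\Prob[|\xi|>r].
$$
Now \eqref{eq:Delta} follows from \eqref{eq:eta}.

Let $Y(n)=ry+\Xi_I(n)$. Let $\vartheta$ be the first time when $Y(n)$ leaves the orthant or
$|\xi(n)|>r$. By homogeneity and telescoping, the quantity to be estimated is
$$
r^{-p_j}\,\Ex\Bigl(\sum_{0\le n<N\wedge\vartheta}\Delta(Y(n))\Bigr).
$$
For these $n$ we have $(1+|Y(n)|/r)^{p_j}\le Ce^{|y|}e^{M_j}$. Moreover,
$$
\sum_{0\le n<N\wedge\vartheta}\bigl(1\vee(\delta(Y(n))\wedge r)\bigr)^{-3/2}
\le Nr^{-3/2}+C\sum_{i\in I}\sum_{l=0}^j2^{-3l/2}\,O_i(l),
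$$
where $O_i(l)$ is the occupation time of Lemma \ref{lem:occupation}(a) for the coordinate $Y_i$.
By that lemma, the right hand side has $L^2$ norm at most $Cr^{1/2}$. We conclude with
\eqref{eq:Delta}, part (a) and the Cauchy--Schwarz inequality.
\end{proof}

\heading{Consecutive blocks}

Given $a\ge j_0$, put $t_j=(4^j-4^a)/3$ for $j\ge a$. \emph{Block} $j$ consists of the $4^j$
steps at the times $t_j<n\le t_{j+1}$. It is \emph{regular} if these steps satisfy
$G_j\setminus F_j$. If $j>a$ and the blocks $a,\dots,j-1$ are regular, then the definition of
$F_j$ yields
\begin{equation}\label{eq:drift}
\min_{n\le t_j}S_i(n)\ge-4^{a-1}\AND S_i(t_j)\ge t_j\ge4^{j-1}\qquad\text{for }i>k .
\end{equation}
Define
$$
w_j=\exp\Bigl(2^{-j}\max_{n\le t_j}|\Xi(n)|\Bigr)\AND
\Theta_I(b,j)=\exp\Bigl(-\int_{2^b}^{2^j}p_I(s)\,\frac{ds}s\Bigr).
$$

\begin{pro}\label{pro:chain}
Let $j_0\le a\le b\le j$, $I\subset\{1,\dots,k\}$ and $y\in(0,2^b]^I$. Let $D_b\in\FF_{t_b}$ be an
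event on which $y+\Xi_I(t_b)>0$. Let $D_j$ be the event that $D_b$ occurs, the blocks
$b,\dots,j-1$ are regular, and $y+\Xi_I(n)>0$ for $t_b\le n\le t_j$.
\\[4pt]
\emph{(a)} $\Ex(w_j\,;D_j)\le C\,\Theta_I(b,j)\,\Ex(w_b\,;D_b)$.
\\[4pt]
\emph{(b)} There is a constant $\ell\in\N$ such that, when $b=a$, $y=2^a\uno$ and $D_a$ is the sure
event,
$$
\Prob\Bigl[D_j\,,\ \max_{n\le t_j}|\Xi(n)|\le2^{j+\ell},\ y+\Xi_I(t_j)\ge2^{j-\ell}\uno\Bigr]
\ge c\,\Theta_I(a,j).
$$
\end{pro}

\begin{proof}
Put $Y_j=2^{-j}(y+\Xi_I(t_j))$, so that $|Y_j|\le1+\log w_j$. Let
$$
f_j=\Ex\bigl(u_j(Y_j)\,;D_j\bigr)\AND m_j=\Ex(w_j\,;D_j).
$$
On $D_{j+1}$ we have $w_{j+1}\le w_j^{1/2}e^{M_j/2}$, where $M_j$ now refers to the steps of block
$j$. By Lemma \ref{lem:block}(a), we have on $D_j$
\begin{equation}\label{eq:w}
\Ex(w_{j+1}\,;D_{j+1}\mid\FF_{t_j})\le C\,w_j^{1/2}\,\Prob[D_{j+1}\mid\FF_{t_j}]^{1/2}.
\end{equation}
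In particular $m_{j+1}\le Cm_j$. Lemma \ref{lem:block}(c) and homogeneity give
$$
\bigl|2^{p_j}\,\Ex(u_j(Y_{j+1})\,;D_{j+1})-f_j\bigr|\le C\eta_jm_j .
$$
By Proposition \ref{pro:u}(b) and \eqref{eq:eta}, replacing $u_j$ by $u_{j+1}$ in the expectation
costs at most $C\eta_jm_{j+1}$. Therefore
\begin{equation}\label{eq:f}
|f_{j+1}-2^{-p_j}f_j|\le C\eta_j\,m_j .
\end{equation}

The right hand side of \eqref{eq:w} is at most $2^{-\bar p-1}w_j$ if $w_j\ge L$, for a large
constant $L$. By Lemma \ref{lem:occupation}(b), the same is true if $\delta(Y_j)\le\ep$, for a small
constant $\ep$ and $j\ge j_0$. In the remaining case $u_j(Y_j)\ge c$ by Proposition \ref{pro:u}(c),
and the right hand side of \eqref{eq:w} is bounded. Therefore
\begin{equation}\label{eq:m}
m_{j+1}\le C f_j+2^{-\bar p-1}m_j .
\end{equation}

Let $\theta_j=\prod_{i=b}^{j-1}2^{-p_i}$. By Proposition \ref{pro:u}(b), \eqref{eq:eta} and the
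summability of $(\eta_j)$, the ratio $\theta_j/\Theta_I(b,j)$ lies between two positive constants.
For $\tilde f_j=f_j/\theta_j$ and $\tilde m_j=m_j/\theta_j$, we obtain from \eqref{eq:f} and
\eqref{eq:m}, with a constant $C_1\ge1$,
$$
|\tilde f_{j+1}-\tilde f_j|\le C_1\eta_j\tilde m_j\AND
\tilde m_{j+1}\le C_1\tilde f_j+\tilde m_j/2 .
$$
Put $f_j^*=\max\{m_b,\tilde f_b,\dots,\tilde f_j\}$. Then $f_b^*\le Cm_b$, and by induction
$\tilde m_j\le2C_1f_j^*$. Hence $f_{j+1}^*\le(1+2C_1^2\eta_j)f_j^*$. It follows that
$\tilde m_j\le Cm_b$, which is (a).

In the situation of (b), $m_a=1$ and $f_a=u_a(\uno)\ge c$. Thus
$\tilde f_j\ge c-C\sum_{i\ge j_0}\eta_i\ge c/2$, once $j_0$ is large enough. On the part of $D_j$
outside the event in (b), either $\log w_j>2^\ell$ or $\delta(Y_j)<2^{-\ell}$. By Proposition
\ref{pro:u}(a), we have there $u_j(Y_j)\le\ep_\ell\,w_j$, where $\ep_\ell\to0$ as $\ell\to\infty$.
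By (a), we can fix $\ell$ so that this part contributes at most $f_j/2$ to $f_j$. On the event in
(b), $u_j(Y_j)$ is bounded by a constant. This proves (b).
\end{proof}

\heading{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:exit}(a)]
Let $R\ge\max\{2^{j_0+2\ell+2},4^{j_0}\}$ and $r=R\vee\sqrt n$. Replace $y$ by $y\wedge r\uno$, and
round each coordinate down to a power of $2$. This can only decrease $\tau_x$, and by Lemma
\ref{lem:Q}(a) it changes $Q_y(\sqrt n)$ by a bounded factor.

Let $2^{e_1}<\dots<2^{e_\kappa}$ be the distinct coordinates of $y$, and put
$e_{\kappa+1}=\lceil\log_2r\rceil+\ell+3$. Let $I_0=\emptyset$ and $I_\nu=I(y,2^{e_\nu})$ for
$1\le\nu\le\kappa$. For $0\le\nu\le\kappa$ define
$$
b_\nu=e_{\nu+1}-\ell-2,\qquad a_0=j_0,\qquad a_{\nu+1}=b_\nu-\ell .
$$
Then $j_0\le a_\nu<b_\nu$. We run the walk in stages $\nu=0,\dots,\kappa$. Stage $\nu$ consists of
blocks numbered $a_\nu,\dots,b_\nu-1$. We require that its steps satisfy the event of Proposition
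\ref{pro:chain}(b), with $I=I_\nu$, $a=a_\nu$ and $j=b_\nu$.

We claim that the walk then stays in the orthant, and that it begins stage $\nu$ with its centered
coordinates at least $2^{a_\nu}$ and its other coordinates at least $4^{a_\nu}$. The latter holds for
$\nu=0$. Suppose it holds for $\nu$.
\begin{itemize}
\item The coordinates in $I_\nu$ stay positive during the stage, and end at height at least
$2^{a_{\nu+1}}$.
\item The other centered coordinates were initially at least $2^{e_{\nu+1}}$. During the stages
$0,\dots,\nu$ they move by at most $\sum_{\mu\le\nu}2^{b_\mu+\ell}\le2^{e_{\nu+1}-1}$. So they stay at
least $2^{a_{\nu+1}}$.
\item By \eqref{eq:drift}, the coordinates $i>k$ stay positive, and end at height at least
$4^{b_\nu-1}\ge4^{a_{\nu+1}}$.
\end{itemize}
This proves the claim. The last stage has at least $4^{b_\kappa-1}\ge n$ steps, and the stages are
independent. Therefore
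$$
\Prob[\tau_x>n]\ge c\prod_{\nu=1}^\kappa\Theta_{I_\nu}(a_\nu,b_\nu)\ge c\,Q_y(r)\ge c\,Q_y(\sqrt n).
$$
The middle inequality holds because $a_\nu-e_\nu$, $b_\nu-e_{\nu+1}$ and $e_{\kappa+1}-\log_2r$ are
bounded.
\end{proof}

\heading{The upper bounds}

Now $k=d$, so the events $F_j$ are empty. Given $a\ge j_0$, let $\sigma$ be the first time $n$ when
$|\xi(n)|>2^j$, where $j$ is the block containing $n$. The constants in the next lemma do not depend
on $a$.

\begin{lem}\label{lem:restart}
Let $y\ge2^a\uno$.
\\[4pt]
\emph{(a)} $\Ex(w_j\,;\tau_y\wedge\sigma>t_j)\le C\,Q_y(2^j)$ for $j\ge a$, and
$$
\Ex(\tau_y\wedge\sigma)\le C\sum_{j\ge a}4^jQ_y(2^j)\le C\,U(y).
$$
\emph{(b)} Let $\varphi\ge0$ be increasing on $(0,\infty)^k$. Suppose that $\varphi(v)\le V(v)$ and
$V(\lambda v)\le\lambda^{k\bar p}V(v)$ for all $v\ge2^a\uno$ and $\lambda\ge1$. Then
$\Ex\bigl(\varphi(y+\Xi(\sigma))\,;\sigma<\tau_y\bigr)\le C\,\mathcal K_aV(y)$, where
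$$
\mathcal K_aV(y)=\sum_{j\ge a}4^j\,Q_y(2^j)\;\Ex\bigl(V(y\vee2^j\uno\vee\xi)\,;|\xi|>2^j\bigr).
$$
\end{lem}

\begin{proof}
(a) Divide the indices $a\le i<j$ into at most $k+1$ intervals on which $I(y,2^i)$ is constant. Apply
Proposition \ref{pro:chain}(a) to each interval in turn, with this set as $I$, with $b$ the left
endpoint, and with $D_b=[\tau_y\wedge\sigma>t_b]$. The product of the resulting factors $\Theta_I$ is at
most $C\,Q_y(2^j)$. Indeed, $Q_y(2^a)=1$, and $I(y,s)$ is constant on all but at most $k$ of the
intervals $[2^i,2^{i+1})$. The second statement follows, since $w_j\ge1$ and $Q_y$ is decreasing.

(b) Let $n$ lie in block $j$, and put $\lambda=2+2^{-j}|\Xi(n-1)|$. Then
$$
y+\Xi(n)\le\lambda\,\bigl(y\vee2^j\uno\vee\xi(n)\bigr).
$$
As $\xi(n)$ is independent of $\FF_{n-1}$, the event $[\sigma=n<\tau_y]$ contributes at most
$$
\Ex\bigl(\lambda^{k\bar p}\,;\tau_y\wedge\sigma>n-1\bigr)\;
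\Ex\bigl(V(y\vee2^j\uno\vee\xi)\,;|\xi|>2^j\bigr).
$$
On $[\sigma>n-1]$ we have $\lambda^{k\bar p}\le Cw_je^{M_j}$, where $M_j$ refers to block $j$ and is
independent of $\FF_{t_j}$. By (a) and Lemma \ref{lem:block}(a), the first factor is at most
$C\,Q_y(2^j)$. Now sum over $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exit}(b) and (c)]
When $p\le2$, we take $q$ and $s_1$ from Lemma \ref{lem:Q}(b) and require $2^a\ge s_1$. When $p>2$, we
put $q=1$. Since $q<2$,
$$
\ep_a=\sum_{j\ge a}4^j\,\Ex\bigl((|\xi|/2^j)^q\,;|\xi|>2^j\bigr)\le C\,\Ex(|\xi|^2;|\xi|>2^a)\to0
\quad\text{as }a\to\infty .
$$

We begin with (c). If $p=2$, let $V=U$. Lemma \ref{lem:Q}(a),(b) gives, for $|v|>2^j$,
$$
Q_y(2^j)\,U(y\vee2^j\uno\vee v)\le(|v|/2^j)^q\,U(y)+Q_y(2^j)\,U(v).
$$
With Lemma \ref{lem:restart}(a), we obtain
$$
\mathcal K_aU(y)\le\Bigl(\ep_a+C\,\Ex\bigl(U(\xi)\,;|\xi|>2^a\bigr)\Bigr)\,U(y).
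$$
If $p>2$, let $V(y)=|y|^2$. Then $U(y)\le CV(y)$ by Lemma \ref{lem:Q}(c), and
$$
\mathcal K_aV(y)\le\ep_a|y|^2+C\,U(y)\,\Ex(|\xi|^2;|\xi|>2^a).
$$
In both cases $\mathcal K_aV\le\ep_a'V$ on $\{y\ge2^a\uno\}$, where $\ep_a'\to0$.

Fix $N$. Let $\varphi(y)=\Ex(\tau_y\wedge N)$ and $\Gamma=\sup_{y\ge2^a\uno}\varphi(y)/V(y)$, which is
finite. By the strong Markov property and Lemma \ref{lem:restart},
$$
\varphi(y)\le\Ex(\tau_y\wedge\sigma)+\Ex\bigl(\varphi(y+\Xi(\sigma))\,;\sigma<\tau_y\bigr)
\le(C+C\ep_a'\Gamma)\,V(y).
$$
Choose $a$ with $C\ep_a'\le1/2$. Then $\Gamma\le2C$ for every $N$, and (c) follows.

For (b), let $\Gamma$ be the supremum of $\Prob[\tau_y>n]/Q_y(\sqrt n)$ over $y\ge2^a\uno$ and
$1\le n\le N$. It is at most $N^{\bar p/2}$. For $n<4^a$ we have $Q_y(\sqrt n)=1$. Otherwise, let $b$ be
maximal with $4^b\le n$, so that $t_b\le n/3$. Put $n'=\lceil n/2\rceil$, $\varphi(v)=\Prob[\tau_v>n']$
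and $V(v)=Q_v(\sqrt{n'})$. Lemma \ref{lem:Q}(a),(b) gives $\mathcal K_aV\le\ep_aV$. Hence
$$
\Prob[\tau_y>n]\le\Prob[\tau_y\wedge\sigma>t_b]+\Ex\bigl(\varphi(y+\Xi(\sigma))\,;\sigma<\tau_y\bigr)
\le(C+C\ep_a\Gamma)\,Q_y(\sqrt n).
$$
For large $a$, this again bounds $\Gamma$ independently of $N$. In both (b) and (c), we take $R\ge2^a$.
\end{proof}

\section{The multidimensional Lindley process}\label{sec:Lindley}

\begin{proof}[Proof of Lemma \ref{lem:relation}]
By induction,
\begin{equation}\label{eq:W}
W^v(n)=\Bigl(v\vee\max_{0\le m\le n}S(m)\Bigr)-S(n).
\end{equation}
In particular $W^v(n)\ge W^0(n)$. Reversing the order of the steps, we see that $W^0(n)$ has the law of
$-\min_{0\le m\le n}S(m)$. This gives the identity. If $\Ex(\tau_x)<\infty$ for all $x$, transience
follows from the Borel--Cantelli lemma.

Suppose that $\Ex(\tau_x)=\infty$. Let $N^v$ be the number of $n\ge1$ with $W^v(n)<x$. Then
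$N^v\le N^0$ and $\Ex(N^0)=\infty$. Assume that $\Prob[N^0<m]=\ep>0$ for some $m$. Then
$\Prob[N^v<m]\ge\ep$ for all $v$. The strong Markov property gives $\Prob[N^0\ge lm]\le(1-\ep)^l$, which
contradicts $\Ex(N^0)=\infty$. So $N^0=\infty$ almost surely, and $W^0(n)$ has accumulation points.

Consequently no $S_i(n)$ tends to $-\infty$, and Assumption \ref{ass:basic} gives
$\limsup_nS_i(n)=\infty$ for all $i$. By \eqref{eq:W}, the trajectories from any two starting points
eventually coincide. The same holds for trajectories started at a later time. For each ball, the event
that $W^0(n)$ visits it infinitely often therefore has probability $0$ or $1$, by Kolmogorov's law. Using
a countable base of balls, we see that the set of accumulation points is almost surely constant and does
not depend on the starting point.
\end{proof}

\heading{Recurrence and transience}

\begin{proof}[Proof of Theorem \ref{thm:main}]
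In all cases $S_1(n)$ oscillates, so $\tau_x<\infty$ almost surely. By Lemma \ref{lem:relation},
recurrence is then null recurrence. Part (d) follows from Proposition \ref{pro:mixed}. Part (a) is the
case $k=d$ of (c), and (b) follows from (c) and Lemma \ref{lem:Q}(c). It remains to prove (c).

If $\Ex(U(\xi))<\infty$, then $p\ge2$ by Lemma \ref{lem:Q}(c). Theorem \ref{thm:exit}(c) and
monotonicity give $\Ex(\tau_x)<\infty$ for all $x$.

Now let $\Ex(U(\xi)\,;\zeta\ge-L\uno)=\infty$. Summing Theorem \ref{thm:exit}(a) over $n$, we get
$\Ex(\tau_x)\ge c\,U(y)$ for $x\ge R\uno$. If $U\equiv\infty$, we are done. Otherwise $p=2$ by Lemma
\ref{lem:Q}(c). Then Lemma \ref{lem:Q}(b), with $y=s_1\uno$, shows that
\begin{equation}\label{eq:outside}
U(v)\le C(1+|v|)^2\qquad\text{unless }v\ge\uno .
\end{equation}
Taking one step from $x=(R+L)\uno$, we obtain
$$
\Ex(\tau_x)\ge c\,\Ex\bigl(U(\xi)\,;\,\xi\ge\uno,\ \zeta\ge-L\uno\bigr)=\infty . \qedhere
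$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
In the plane, $p-2$ has the sign of $-\rho$. So the statements for $\rho\ne0$ follow from Theorem
\ref{thm:main}(b). For $1\le y_1\le y_2$, Definition \ref{def:U} gives
$$
U(y)=\frac{y_1^2-1}2+y_1(y_2-y_1)+\frac{y_1}{y_2}\,\Psi(y_2),
$$
and in particular $U(\uno)=\Psi(1)$. By this and \eqref{eq:outside}, for $\rho=0$ the condition
$\Ex(U(X))<\infty$ is equivalent to \eqref{eq:test}. This proves (a). Part (c) is contained in Theorem
\ref{thm:main}(d). Parts (b) and (d) are Examples \ref{ex:log} and \ref{ex:mixed} below.
\end{proof}

\heading{Examples}

\begin{exa}\label{ex:log}
Let $T$ satisfy $\Prob[T>t]=(t\log t)^{-2}$ for $t\ge t_0$, and put the remaining mass at $0$. Choose
$t_0$ so large that $\Var(T)<1/2$. Let $\xi^0$ be independent of $T$ and uniformly distributed on a
centered ellipse, with variances $1-\Var(T)$ and covariance $-\Var(T)$. Put
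$$
\xi=\xi^0-\bigl(T-\Ex(T)\bigr)\uno .
$$
Then $\xi$ is centered with identity covariance matrix, and
$\Ex(|\xi|^2(\log^+|\xi|)^\beta)<\infty$ for $0<\beta<1$. Since $\Ex(T^2;T>s)\sim2/\log s$, we have
$$
\rho(s)\sim-\frac2{\log s}\AND\frac{\pi}{\arccos(-\rho(s))}-2\sim\frac8{\pi\log s}\,.
$$
Hence $\Lambda(r)=r^2(\log r)^{8/\pi+o(1)}$, and $\Psi(1)<\infty$. As $\xi$ is bounded above,
\eqref{eq:test} holds for $X=\xi$. So the process is \emph{transient}.

For $X=-\xi$ the function $\Psi$ is the same. Restricting the integral in its definition to $[r,r^2]$
shows that $\Psi(r)\ge c\,r^2\log r$ for large $r$. Both coordinates of $X$ equal $T+O(1)$, and
$\Ex(T^2\log^+T)=\infty$. So \eqref{eq:test} fails, and the process is \emph{recurrent}. Thus the
truncated covariances alone do not decide recurrence.
\end{exa}

\begin{exa}\label{ex:drift}
A coordinate with positive drift can destroy recurrence, even when the centered part has finite variance.
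With $\xi$ as above, let $\xi'=-\xi/4$ and $X=(\xi',\frac12-|\xi'|^2)$. The third coordinate has positive
mean. The first two form a recurrent process, and the function $U$ associated with $\xi'$ is finite.

Let $x=(y,z)$, and choose $a\ge j_0$ with $4^a\ge3z$. We may increase $y$ so that $y\ge2^a\uno$. If
$n<\tau_x$ lies in block $j$, then $|\xi'(n)|^2<z+n/2\le4^j$. Thus $\tau_x\le\tau_y\wedge\sigma$, where the
right hand side refers to the walk with steps $\xi'$. By Lemma \ref{lem:restart}(a), $\Ex(\tau_x)<\infty$.
So $W(n)$ is transient.
\end{exa}

\begin{exa}\label{ex:mixed}
Let $K_l=2^{l!}$. For $l\ge4$ put $\alpha_l=K_{l-1}^3/K_l^2=K_l^{3/l-2}$ and $n_l=2^{-l}/\alpha_l$. Let
$(T,Z)=(K_l,2n_l)$ with probability $\alpha_l$, and $(T,Z)=(0,0)$ with the remaining probability. With an
independent fair sign $\epsilon$, put
$$
X=\bigl(T-\Ex(T)+\epsilon\,,\ 1-Z\bigr).
$$
Then $\Ex(X)=(0,3/4)$. For $0<\beta<1/2$, both $\Ex(T^{4\beta})=\sum_l\alpha_lK_l^{4\beta}$ and
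$\Ex(TZ^\beta)\le\sum_l\alpha_l^{1-\beta}K_l$ are finite. So the moment conditions of Theorem
\ref{thm:plane}(d) hold.

Fix $x$, and let $l$ be so large that $n_l\ge x_2$ and $n_l\alpha_lK_l=2^{-l}K_l\ge2x_1$. A step with
$T\ge K_l$ at a time $n\le n_l$ would make $x_2+S_2(n)\le0$. On $[\tau_x>n_l]$, the sum $S_1(n_l)$
therefore coincides with the sum of $n_l$ copies of $T\,1_{[T<K_l]}-\Ex(T)+\epsilon$. This variable has
mean at most $-\alpha_lK_l$ and takes values in an interval of length $2K_{l-1}$. By Hoeffding's
inequality,
$$
\Prob[\tau_x>n_l]\le\exp\Bigl(-\frac{n_l\alpha_l^2K_l^2}{8K_{l-1}^2}\Bigr)=\exp\bigl(-2^{-l-3}K_{l-1}\bigr).
$$
Since $n_{l+1}\le4^{(l+1)!}$, the series $\sum_ln_{l+1}\Prob[\tau_x>n_l]$ converges. So
$\Ex(\tau_x)<\infty$, and $W(n)$ is transient.
\end{exa}

\heading{Discussion}

\emph{The support condition.} Examples \ref{ex:log} and \ref{ex:mixed} satisfy $\Prob[X>0]>0$. Their
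transience is therefore not caused by dropping this hypothesis of \cite{PW}.

\medskip

\emph{Many centered coordinates.} The discussion in the arXiv version of \cite{PW} states that recurrence
allows at most two centered coordinates. For correlated coordinates there is no such restriction. Suppose
that all correlations of $\xi$ equal $\rho>0$. The unit normals of the faces of $\Sigma^{-1/2}(0,\infty)^k$
then have mutual inner products $\rho$. So this cone contains a circular cone of half-angle $\arcsin\rho$.
Consequently $p\to1$ as $\rho\to1$, and Theorem \ref{thm:main}(b) gives recurrent examples for every $k$.

\medskip

\emph{What is not settled.} Under \eqref{eq:setting}, one situation is not covered: $\Ex(U(\xi))=\infty$,
while $\Ex(U(\xi)\,;\zeta\ge-L\uno)<\infty$ for every $L$. It requires $2\le k<d$, $p=2$ and
$\Ex(|\xi|^2\log^+|\xi|)=\infty$. Example \ref{ex:drift} shows that the criterion of Theorem
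\ref{thm:main}(a) does not extend to it, and we have no exact criterion there. We do not treat two or more
oscillating coordinates when one of them has infinite variance. The moment condition in Theorem
\ref{thm:main}(d) has the best possible exponent, but we do not claim that it is necessary. Finally, Theorem
\ref{thm:exit} gives the order of the tail for $p<2$. It does not give an asymptotic equivalent, as
\cite{DW1}, \cite{DW2}, \cite{NW} and \cite{PW} do under their stronger assumptions.

\section{Appendix: harmonic functions in the orthant}\label{sec:app}

\begin{proof}[Proof of Proposition \ref{pro:u}]
For $m=1$ take $u_A(y)=y^+$. Let $m\ge2$. Separation of variables shows that $p(A)$ is the positive root of
$p(p+m-2)=\lambda(A)$, where $\lambda(A)$ is the first Dirichlet eigenvalue of the Laplace--Beltrami
operator on the intersection of $A^{-1/2}(0,\infty)^m$ with the Euclidean unit sphere.

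Parametrize this spherical domain by the fixed simplex $\Omega=\{\omega>0:\sum_i\omega_i=1\}$, via
$\omega\mapsto A^{-1/2}\omega/\|A^{-1/2}\omega\|_2$. The eigenvalue problem becomes
$$
-\operatorname{div}(a_A\nabla f_A)=\lambda(A)\,b_Af_A,\qquad f_A\in H_0^1(\Omega).
$$
Here the matrix $a_A$ is positive definite, the function $b_A$ is positive, and both are smooth in
$(A,\omega)$ up to the boundary of $\Omega$. We normalize by $f_A>0$ and $\int b_Af_A^2=1$, and put
\begin{equation}\label{eq:uA}
u_A(y)=\|A^{-1/2}y\|_2^{\,p(A)}\;f_A\bigl(y/{\textstyle\sum_i}y_i\bigr).
\end{equation}
The first eigenvalue is simple. By the implicit function theorem, $A\mapsto(\lambda(A),f_A)$ is smooth with
values in $\R\times H_0^1(\Omega)$. Hence it is Lipschitz on $\mathcal M$, and so is $p(A)$.

(a) In this paragraph, ``harmonic'' refers to the operator $\sum A_{ij}\partial_i\partial_j$. Extended by
zero, $u_A$ is continuous and subharmonic. It is locally bounded in $L^2$, uniformly in $A$, and hence
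locally uniformly bounded. Let $|y|=1$ and $\delta(y)=y_i$. The function $u_A$ vanishes on the whole
hyperplane where the $i$-th coordinate is zero. Take a half-ball of radius $2$ based on this hyperplane and
centered at the projection of $y$. Compare $u_A$ with the harmonic function which is $0$ on the flat part of
the boundary and equal to a large constant on the rest. This gives $u_A(y)\le Cy_i$. By homogeneity, (a) holds
for $\alpha=0$. The other cases follow from the interior derivative estimates for harmonic functions on the
cube of radius $\delta(y)/2$ around $y$.

(b) By (a), $f_B$ and $\nabla f_B$ are uniformly bounded. The difference $g=f_A-f_B\in H_0^1(\Omega)$ solves
$$
-\operatorname{div}(a_A\nabla g)-\lambda(A)\,b_A\,g
=\operatorname{div}\bigl((a_A-a_B)\nabla f_B\bigr)+\bigl(\lambda(A)b_A-\lambda(B)b_B\bigr)f_B .
$$
The right hand side has the form $\operatorname{div}F+F_0$, with
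$\|F\|_\infty+\|F_0\|_\infty\le C\|A-B\|$. The global bound for weak solutions with zero boundary values
\cite[Theorem 8.15]{GT} states that $\|g\|_\infty\le C(\|g\|_2+\|F\|_\infty+\|F_0\|_\infty)$. Hence
$\|g\|_\infty\le C\|A-B\|$. (For $m=2$ this already follows from $H_0^1(\Omega)\subset L^\infty(\Omega)$.)
Now (b) follows from \eqref{eq:uA}.

(c) By (b), $u_A(y)$ is jointly continuous in $(A,y)$. It is positive for $y>0$, so (c) follows by compactness.

(d) Let $A'$ correspond to the index set $I$. Regard $u_{A'}$ as a function on $(0,\infty)^I\times\R^{m-|I|}$.
It is positive, homogeneous and harmonic for $A$, and it vanishes on the boundary. So $p(A')$ is the exponent of
this larger cone. Strict domain monotonicity of the first Dirichlet eigenvalue gives $p(A')<p(A)$. Taking
$|I|=1$ shows that all exponents are at least $1$.
\end{proof}

\end{document}
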